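\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{\mathcal{O}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\kuhn}{\mathcal{K}}
\newcommand{\tf}{\mathcal{T}}
\newcommand{\nf}{\mathcal{N}}
\newcommand{\mesh}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{prb}{Problem}

\title[Polyhedral hypersurfaces of constant mean curvature]
{Constructing polyhedral hypersurfaces of constant mean curvature by a Cauchy--Kovalevskaya theorem for lattice equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

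\begin{document}

\begin{abstract}
A polyhedral hypersurface has constant mean curvature, in the sense of Polthier and Rossman, if its area is stationary at fixed enclosed volume under all displacements of its interior vertices. We prove that every smooth hypersurface of constant mean curvature $H\neq0$ is, around each of its points, a limit of such polyhedra. The simplices do not degenerate, and the error is of second order in the mesh size. The same holds for minimal submanifolds of any dimension and codimension around their non-flat points, in all space forms, and for the extremals of general analytic elliptic Lagrangians. We also find the differential equation that governs the distribution of the vertices in the limit.

The proof treats the stationarity conditions as an analytic Cauchy problem. It rests on a local existence and convergence theorem for consistent lattice equations, which need be neither stable nor explicit.
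\end{abstract}

\maketitle

\section{Introduction}
Minimal surfaces and surfaces of constant mean curvature are the critical points of area, without and with a volume constraint. The most direct way to discretize them is to pose the same variational problem for triangulated surfaces, with the positions of the vertices as unknowns. This is the approach of Brakke's Surface Evolver~\cite{Br} and of Pinkall and Polthier~\cite{PP}. It was developed for constant mean curvature by Polthier and Rossman~\cite{PR}, who also constructed examples with symmetry. The definition makes sense in every dimension and codimension.

Several results relate the discrete theory to the smooth one. Hildebrandt, Polthier and Wardetzky~\cite{HPW} proved that a smooth surface is minimal if it is the limit of discrete minimal surfaces in position and in normals. Schumacher and Wardetzky~\cite{SW} proved convergence of almost minimizers for the Douglas--Plateau problem under a priori regularity bounds. Neither result produces exact critical points near a given surface. For minimal surfaces in $\R^3$, integrability does: Lam~\cite{Lam} obtained critical points of area from orthogonal circle patterns, and the associated circle pattern surfaces converge~\cite{BHS}. That construction depends on the Weierstrass representation. For constant mean curvature $H\ne0$, and for submanifolds of dimension three or more, we know of no general existence result, not even a local one.

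The difficulty lies in the tangential directions. The area of a smooth surface does not depend on its parametrization, but the area of a polyhedron changes when the vertices slide along the surface. So there are more discrete equations than continuous ones. The additional equations are of higher order in the mesh size, and they degenerate together with the curvature. Their continuous limit is in general not elliptic, so coercivity arguments do not apply.
\smallskip

\textit{We show that the additional equations converge to an explicit system for the parametrization. We solve it as an analytic Cauchy problem, and we prove that its solutions are limits of exactly stationary polyhedra.}
\smallskip

In geometric terms, the question is the following.
\begin{prb}\label{prb}
Given a point on a hypersurface of constant mean curvature, or on a minimal submanifold, find polyhedra that are stationary at all interior vertices, whose simplices shrink without degenerating, and that converge to a fixed neighborhood of the point together with their tangent planes.
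\end{prb}
We solve Problem~\ref{prb} at every point if $H\neq0$, and at every point with non-vanishing second fundamental form in the minimal case; see Corollary~\ref{cor:cmc}. This is a special case of Theorem~\ref{thm:main}, which applies to any analytic Lagrangian that satisfies the Legendre--Hadamard condition. In that generality it provides finite element solutions that are stationary with respect to both nodal values and node positions, as sought in variational mesh adaption~\cite{TO}. Our results are local, and we do not prescribe boundary curves. The condition on the second fundamental form cannot simply be dropped from our theorem, see Proposition~\ref{prp:flat}.

The guiding idea is due to B\"ucking and Matthes~\cite{BM}; see also~\cite{Ma,BM2}. They construct discrete isothermic surfaces by reading a system of mixed type as a Cauchy problem, and they control the unstable discrete evolution by analytic estimates in the manner of Nirenberg~\cite{Ni}, uniformly in the mesh size. That analytic data can make an unstable scheme converge had been observed by Dahlquist~\cite{Da}. Our equations are not explicit in the Cauchy direction, so we change the function space. We look for the discrete solution among polynomials whose degree is a small multiple of the inverse mesh size, and we majorize their Newton series. This leads to Theorem~\ref{thm:ck}: \emph{near a non-characteristic analytic solution, every consistent analytic difference scheme has exact solutions that converge.} The principle that a broken reparametrization symmetry determines the vertices is familiar from Regge calculus~\cite{BD}.
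\bigskip

Section~\ref{sec:smooth} introduces the equation for the parametrization and solves it locally. In Section~\ref{sec:discrete} we expand the discrete equations in the mesh size. Section~\ref{sec:ck} contains the theorem on lattice equations and is independent of the geometry. The main result is proven in Section~\ref{sec:limit} and applied to mean curvature in Section~\ref{sec:cmc}.

\section{Smooth Extremals}\label{sec:smooth}
We begin with the continuous objects: an extremal, and a distinguished class of parametrizations of it.

\subsection{Coordinates and Frames}
Fix $k\ge2$ and $l\ge1$. Submanifolds of $\R^k\times\R^l$ are written as graphs $\eta=f(x)$ near $x=0$. A second set of coordinates $y\in\R^k$ will label the vertices of a mesh, and the two are related by $x=\varphi(y)$. The standard basis vectors and covectors of $\R^k$ are both denoted by $\one_1,\dots,\one_k$.

A \emph{frame} is a matrix $e$ with columns $e_1,\dots,e_k\in\R^k$ and $\det e>0$. Its dual basis is $e^1,\dots,e^k$, and we put
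\[
e_0=-(e_1+\dots+e_k),\qquad e^0=0 .
\]
For a vector $a$ and a covector $\nu$, we write $a\otimes\nu$ for the map $v\mapsto\nu(v)a$.

\subsection{Definitions and equations}
Let $\Lag(x,\eta,p)$ be a real analytic function on an open subset of $\R^k\times\R^l\times\R^{l\times k}$.
\begin{dfn}
An analytic map $f$ from a neighborhood of $0\in\R^k$ to $\R^l$ is an \emph{elliptic extremal} if
\begin{equation}\label{eq:EL}
\operatorname{div}\Lag_p(x,f,Df)=\Lag_\eta(x,f,Df),
\end{equation}
and if the quadratic forms $B_x(P)=\Lag_{pp}(x,f(x),Df(x))[P,P]$ satisfy
\begin{equation}\label{eq:LH}
B_x(a\otimes\nu)>0\qquad\text{for all } a\neq0,\ \nu\neq0 .
\end{equation}
We write $q_x=D^2f(x)$, and we call $x$ \emph{flat} if $q_x=0$.
\end{dfn}
Such an $f$ is fixed from now on. The basic example is $\Lag=\sqrt{1+|p|^2}+H\eta$ with $l=1$, whose extremals have constant mean curvature. The following function will turn out to be the energy that is lost by replacing $f$ with a piecewise linear map:
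\begin{equation}\label{eq:W}
W(x,e)=\frac{\det e}{24}\sum_{0\le i<j\le k}B_x\big(q_x(e_i,e_j)\otimes(e^i-e^j)\big).
\end{equation}
\begin{dfn}
A \emph{parametrization} is an analytic map $\varphi$ near $0\in\R^k$ with $\varphi(0)=0$ and $\det D\varphi>0$. The \emph{mesh equation} is the Euler--Lagrange equation of $\int W(\varphi,D\varphi)\dd y$, that is,
\begin{equation}\label{eq:mesh}
\mesh[\varphi]:=W_x(\varphi,D\varphi)-\sum_{i=1}^k\partial_i\big(W_{e_i}(\varphi,D\varphi)\big)=0 .
\end{equation}
For a frame $e$ and a covector $\zeta$, let $A_e(\zeta)$ be the Hessian of $v\mapsto W(0,e+v\otimes\zeta)$ at $v=0$. The frame is \emph{regular} if $\det A_e(\zeta)\neq0$ for some $\zeta$.
\end{dfn}

\subsection{Local solution of the mesh equation}
\begin{lem}\label{lem:regular}
If $0$ is not flat, then $\det A_e(\one_1)\neq0$ for an open and dense set of frames.
\end{lem}
\begin{proof}
The matrix $A_e(\one_1)$ is the Hessian of $W(0,e)$ with respect to $e_1$. Its determinant is a rational function on $\mathrm{GL}_k(\R)$, so it suffices to show that it does not vanish identically. We do this near degenerate frames. Write $q=q_0$ and $B=B_0$.

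Choose $b\in\R^k$ with $q(b,b)\neq0$. Since $k\ge2$, there is a covector $\nu\neq0$ with $\nu(b)=0$. Choose $n$ with $\nu(n)=1$. For a basis $e_2,\dots,e_k$ of $\ker\nu$, we use the linear coordinates $(\tau,t)$ for $e_1$ given by
\[
e_1=\sum_{j\ge2}\tau_je_j+tn .
\]
Put $c_0=0$, $c_1=1$ and $c_j=-\tau_j$ for $j\ge2$. Then $e^i-c_i\nu/t$ is independent of $(\tau,t)$, and $\det e$ is a constant multiple of $t$. Up to a non-zero constant factor, $W(0,e)$ therefore equals $G(\tau,t)/t$, where $G$ is a polynomial with
\[
G(\tau,0)=\gamma(\tau):=\sum_{0\le i<j\le k}(c_i-c_j)^2\,B\big(q(e_i,e_j)\otimes\nu\big)\Big|_{t=0}.
\]
In the Hessian of $G/t$, multiply the rows and columns that belong to $\tau$ by $t^{1/2}$, and the last row and column by $t^{3/2}$. As $t\downarrow0$, the determinant of the resulting matrix tends to
\[
\Delta(\gamma)=\det\begin{pmatrix}\gamma''&-\gamma'\\-(\gamma')^T&2\gamma\end{pmatrix}.
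\]
This is a polynomial in $\tau$ and in $e_2,\dots,e_k\in\ker\nu$. To see that it is non-zero, we may evaluate it at the dependent vectors $e_2=\dots=e_k=b$. With $S=\sum_j\tau_j$, we then have $e_1=Sb$ and $e_0=-(S+k-1)b$. The part of $\gamma$ of highest degree is the positive number $B(q(b,b)\otimes\nu)$ times
\[
\gamma_4(\tau)=S^4+2S^2|\tau|^2 ,
\]
and so it suffices to show that $\Delta(\gamma_4)\not\equiv0$. Euler's relations $\gamma_4''\tau=3\gamma_4'$ and $\gamma_4'\cdot\tau=4\gamma_4$ give $\Delta(\gamma_4)=\frac23\gamma_4\det\gamma_4''$. At $\tau=(1,\dots,1)$, the matrix $\gamma_4''$ has the eigenvalue $12\gamma_4/|\tau|^2$ on $\tau$ and the eigenvalue $4S^2$ on $\tau^\perp$. Hence $\Delta(\gamma_4)>0$ there.
\end{proof}

\begin{thm}\label{thm:smooth}
Assume that $0$ is not flat. For an open and dense set of frames $e$, all of which are regular, there is a parametrization $\varphi$ with $D\varphi(0)=e$ that solves the mesh equation.
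\end{thm}
\begin{proof}
Take $e$ from Lemma~\ref{lem:regular}. The system~\eqref{eq:mesh} is linear in the second derivatives of $\varphi$. At $\varphi=0$, $D\varphi=e$, the coefficient of $\partial_1^2\varphi$ is the invertible matrix $-A_e(\one_1)$. So the system can be solved for $\partial_1^2\varphi$, with an analytic right-hand side. By the Cauchy--Kovalevskaya theorem, it has a local analytic solution with $\varphi=ey$ and $\partial_1\varphi=e_1$ on $\{y_1=0\}$.
\end{proof}

\section{Discrete Extremals}\label{sec:discrete}
In this section $\eps>0$ denotes the mesh size. It will be useful to extend all formulas to $\eps\le0$.

\subsection{Lattices and Domains}
Put $y_0=0$. The hyperplanes $y_i-y_j\in\Z$, $0\le i<j\le k$, cut $\R^k$ into simplices with vertices in $\Z^k$. This is the \emph{Kuhn triangulation} $\kuhn$; for $k=2$ it is the triangular lattice. It is invariant under lattice translations and under $y\mapsto-y$. It divides the unit cube into $k!$ simplices, and we denote the set of these by $\kuhn_0$. We write
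\[
\Omega^\eps(r)=\eps\Z^k\cap[-r,r]^k,\qquad
\nabla_i\theta(y)=\theta(y+\eps\one_i)-\theta(y),\qquad \delta_i=\eps^{-1}\nabla_i ,
\]
and use multi-index notation for $\nabla^\alpha$ and $\delta^\alpha$.

\subsection{Definition of discrete extremals}
Let $X=(\varphi,\eta):\Omega^\eps(r)\to\R^k\times\R^l$, and extend $X$ affinely to the simplices of $\eps\kuhn$. Assume that the extended $\varphi$ is injective and preserves orientation. Then the image of $X$ is a polyhedron, which is the graph of the piecewise affine map $\ell=\eta\circ\varphi^{-1}$.
\begin{dfn}
$X$ is an \emph{$\eps$-discrete extremal} if, for every interior vertex $y$, the derivative of $\int\Lag(x,\ell,D\ell)\dd x$ with respect to all $k+l$ coordinates of $X(y)$ vanishes.
\end{dfn}
For the area integrand, with or without a volume term, this is the definition of~\cite{PP,PR}. We always write the vertices in the form
\begin{equation}\label{eq:ansatz}
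X=\big(\varphi,\ f\circ\varphi+\eps^2u\big),
\end{equation}
with lattice functions $\varphi$ and $u$ as unknowns.

\subsection{Discrete quantities and their relations}
The \emph{excess} of an affine map $\ell$ on a simplex is the integral of
\[
\Lag(x,\ell,D\ell)-\Lag(x,f,Df)-\Lag_\eta(x,f,Df)\cdot(\ell-f)-\Lag_p(x,f,Df)\cdot D(\ell-f)
\]
over that simplex. Sum the excesses over the star of an interior vertex. By~\eqref{eq:EL}, the last two terms give an integral over the boundary of the star. Neither that integral nor the integral of the second term changes when the vertex is moved. Hence \emph{the energy and the total excess have the same derivatives with respect to interior vertices.}

Consider now the simplex with vertices $x+\eps z_0,\dots,x+\eps z_k$, where the $z_i$ are affinely independent. Let $\ell$ take the values $f(x+\eps z_i)+\eps^2u_i$ at the vertices. We denote its excess by $\eps^2|\eps|^k\,w(\eps,x;z,u)$.
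\begin{lem}\label{lem:w}
The function $w$ extends analytically to $\eps=0$, and
\begin{equation}\label{eq:sym}
w(\eps,x+\eps t;z-t,u)=w(\eps,x;z,u)=w(-\eps,x;-z,u)\qquad(t\in\R^k).
\end{equation}
Moreover, let $Q(z)=\frac12q_x(z,z)$, and let $g$ be the affine interpolant of the values $Q(z_i)+u_i$, minus $Q$. Then
\begin{equation}\label{eq:w0}
w(0,x;z,u)=\frac12\int_{\operatorname{conv}(z_0,\dots,z_k)}B_x(Dg)\dd z .
\end{equation}
\end{lem}
\begin{proof}
The function $Q_\eps(z)=\eps^{-2}\big(f(x+\eps z)-f(x)-\eps Df(x)z\big)$ is analytic in $(\eps,x,z)$, and $Q_0=Q$. Define $g_\eps$ from $Q_\eps$ as $g$ is defined from $Q$. Then $(\ell-f)(x+\eps z)=\eps^2g_\eps(z)$. Taylor's formula gives
\[
w=\int_{\operatorname{conv}(z_0,\dots,z_k)}\int_0^1(1-t)\,\Lag''\big(x+\eps z,\,f+t\eps^2g_\eps,\,Df+t\eps Dg_\eps\big)\big[(\eps g_\eps,Dg_\eps)\big]\dd t\dd z .
\]
Here $\Lag''$ is the Hessian form in $(\eta,p)$, and $f$, $Df$ are taken at $x+\eps z$. After pulling back to a fixed simplex, this is analytic in all arguments, and it yields~\eqref{eq:w0}. For $\eps\neq0$, the three terms in~\eqref{eq:sym} describe the same simplex and the same $\ell$. The case $\eps=0$ follows by continuity.
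\end{proof}

The next computation is the origin of~\eqref{eq:W}. Formulas of this kind for a single triangle are known from mesh smoothing~\cite{BS}.
\begin{lem}\label{lem:cell}
Let $z_a=ea$ and $u_a=c+Ua$ for $a\in\Z^k$, with a frame $e$, a vector $c\in\R^l$ and a matrix $U\in\R^{l\times k}$. Then
\[
\sum_{\sigma\in\kuhn_0}w\big(0,x;(z_a,u_a)_{a\in\sigma}\big)=W(x,e)+\frac{\det e}2B_x(Ue^{-1}),
\]
where $a\in\sigma$ runs through the vertices of $\sigma$.
\end{lem}
\begin{proof}
Write $q_{ij}=q_x(e_i,e_j)$ and $t_{ij}=y_i-y_j$. Since $\sum_{j=0}^kq_{ij}=0$, we have
\[
Q(ey)=-\frac12\sum_{0\le i<j\le k}q_{ij}\,t_{ij}^2 .
\]
On each simplex of $\kuhn$, the function $t_{ij}$ ranges between two consecutive integers. So the interpolant of $t_{ij}^2$ exceeds $t_{ij}^2$ by $\{t_{ij}\}(1-\{t_{ij}\})$, where $\{\cdot\}$ is the fractional part. It follows that
\[
Dg(ey)=\sum_{0\le i<j\le k}\big(\{t_{ij}\}-\tfrac12\big)\,q_{ij}\otimes(e^i-e^j)+Ue^{-1}.
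\]
Any two of the forms $t_{ij}$ are linearly independent. They define a surjective homomorphism $\R^k/\Z^k\to\R^2/\Z^2$, which preserves Haar measure. Hence the functions $\{t_{ij}\}-\frac12$ are pairwise orthogonal on the unit cube, with mean zero and mean square $\frac1{12}$. Insert this into~\eqref{eq:w0}.
\end{proof}

\subsection{Discrete Euler--Lagrange System}
Given $\varphi$, $u$ and a vertex $y$, put
\begin{equation}\label{eq:stencil}
x=\varphi(y),\qquad z_a=\frac{\varphi(y+\eps a)-\varphi(y)}\eps,\qquad u_a=u(y+\eps a).
\end{equation}
The \emph{tangential} and the \emph{normal force} at $y$ are
\[
(\tf,\nf)=\Big(\frac{\partial}{\partial z_0},\frac{\partial}{\partial u_0}\Big)\sum_{\sigma\in\kuhn,\ 0\in\sigma}w\big(\eps,x;(z_a,u_a)_{a\in\sigma}\big),
\]
where the reference point $x$ is held fixed in the differentiation. They are analytic functions of $\eps$ and of the quantities~\eqref{eq:stencil}. By the preceding subsection, \eqref{eq:ansatz} is a discrete extremal if and only if
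\begin{equation}\label{eq:dEL}
\tf=0,\qquad\nf=0\qquad\text{at all interior vertices.}
\end{equation}
We also need the weak form of these equations. Let $E_y[\varphi,u]$ be the sum of $w(\eps,x;(z_a,u_a)_{a\in\sigma})$ over $\sigma\in\kuhn_0$, with the arguments~\eqref{eq:stencil}. This is the rescaled excess of the cell at $y$. For test functions $v,v'$ with compact support,
\begin{equation}\label{eq:weak}
\eps^k\sum_y\big(\eps^{-1}\tf\cdot v+\nf\cdot v'\big)(y)=\eps^k\sum_y\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}E_y[\varphi+tv,u+tv'] .
\end{equation}

\begin{prp}\label{prp:expand}
Let $\varphi$ and $u$ be analytic functions of $y$, with $\det D\varphi>0$. Then, locally uniformly in $y$,
\[
\tf=\eps\,\mesh[\varphi]+\bo(\eps^3),\qquad \nf=\eps^2\,\mathsf N[\varphi,u]+\bo(\eps^4)
\]
with some function $\mathsf N[\varphi,u]$.
\end{prp}
\begin{proof}
Both forces are analytic in $(\eps,y)$. Changing the sign of $\eps$ replaces $(z_a,u_a)$ by $(-z_{-a},u_{-a})$. The star of $0$ in $\kuhn$ is centrally symmetric. By~\eqref{eq:sym}, $\tf$ is therefore odd in $\eps$, and $\nf$ is even. Write $\tf=\eps\tf_1+\bo(\eps^3)$ and $\nf=\nf_0+\bo(\eps^2)$.

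Now let $\eps\downarrow0$ in~\eqref{eq:weak}, with smooth $v,v'$. The left-hand side tends to $\int(\tf_1\cdot v+\nf_0\cdot v')\dd y$. On the right-hand side, $E_y[\varphi+tv,u+tv']$ is smooth in $(\eps,t,y)$. At $\eps=0$ it equals $W(\varphi+tv,D\varphi+tDv)$, by Lemma~\ref{lem:cell} with $U=0$. So the right-hand side tends to $\int\mesh[\varphi]\cdot v\dd y$. Thus $\tf_1=\mesh[\varphi]$ and $\nf_0=0$.
\end{proof}

Finally we linearize the forces. The computation is the usual one behind the Cauchy--Born rule.
\begin{lem}\label{lem:symbol}
Let $e$ be a frame. At $\eps=0$ and $x=0$, regard $(\tf,\nf)$ as a function of $\theta_a=(\psi_a,u_a)$, where $z_a=ea+\psi_a-\psi_0$. Let $F_a$ be its derivative with respect to $\theta_a$ at $\theta=0$. Then
\[
\frac12\sum_a(\zeta\cdot a)^2F_a=-\begin{pmatrix}A_e(\zeta)&0\\0&C_e(\zeta)\end{pmatrix},
\]
where $C_e(\zeta)$ is the symmetric matrix of the form $d\mapsto\det e\cdot B_0(d\otimes\zeta e^{-1})$. It is positive definite for $\zeta\ne0$.
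\end{lem}
\begin{proof}
Let $V$ be the sum over $\sigma\in\kuhn_0$ of $w(0,0;(ea+\psi_a,u_a)_{a\in\sigma})$. It is a function of $(\theta_a)_{a\in\{0,1\}^k}$. By~\eqref{eq:sym} and~\eqref{eq:w0}, it depends only on the differences $\theta_a-\theta_b$. So the blocks $V_{ab}$ of its Hessian at $\theta=0$ satisfy $\sum_aV_{ab}=\sum_bV_{ab}=0$. The cells that contain the vertex $0$ have their lower corners at the points $-a$. Hence the linearized force is $\sum_{a,b}V_{ab}\theta_{b-a}$, and the left-hand side of the claim equals
\[
\frac12\sum_{a,b}(\zeta\cdot b-\zeta\cdot a)^2V_{ab}=-\sum_{a,b}(\zeta\cdot a)(\zeta\cdot b)V_{ab}.
\]
The last sum is the Hessian at zero of the function of $(v,d)\in\R^k\times\R^l$ that results from putting $\theta_a=(\zeta\cdot a)(v,d)$ in $V$. By Lemma~\ref{lem:cell}, this function is
\[
W(0,\tilde e)+\frac{\det\tilde e}2B_0(d\otimes\zeta\tilde e^{-1}),\qquad\tilde e=e+v\otimes\zeta .
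\]
Its Hessian is the stated block matrix. Positivity of $C_e(\zeta)$ is~\eqref{eq:LH}.
\end{proof}

\section{The Abstract Existence Result}\label{sec:ck}
We now leave the geometry aside and study general systems of difference equations for a function $\theta$ with values in $\R^d$.

\subsection{Statement of the result}
A \emph{scheme} is an $\R^d$-valued function $F(\eps,y,(\theta_a)_{a\in\mathcal S})$ that is analytic near the origin, where the \emph{stencil} $\mathcal S\subset\Z^k$ is finite. We write
\[
F[\theta](y)=F\big(\eps,y,(\theta(y+\eps a))_{a\in\mathcal S}\big).
\]
\begin{dfn}
The scheme is \emph{consistent of degree $s\ge1$} if $F[\theta](y)=\bo(\eps^s)$ as $\eps\to0$, for all $y$ near $0$ and all polynomials $\theta$ with $\theta(y)$ near $0$. Its \emph{symbol} is
\[
P(\zeta)=\frac1{s!}\sum_{a\in\mathcal S}(\zeta\cdot a)^sF_a,\qquad F_a=\frac{\partial F}{\partial\theta_a}(0,0,0).
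\]
\end{dfn}
Such a scheme discretizes a differential equation of order $s$, see Lemma~\ref{lem:weight}. Any analytic solution of that equation can be shifted to $\theta=0$.
\begin{thm}\label{thm:ck}
Let $F$ be consistent of degree $s$, with $\det P\not\equiv0$. Assume that $F[0](y)=\bo(\eps^{s+\mu})$ for all $y$ near $0$, with an integer $\mu\ge1$. Then there are $r>0$ and, for all small $\eps>0$, functions $\theta^\eps:\eps\Z^k\to\R^d$ such that
\[
F[\theta^\eps]=0\quad\text{on }\Omega^\eps(r),\qquad
\max_{\Omega^\eps(r)}|\delta^\alpha\theta^\eps|=\bo(\eps^\mu)\quad\text{for every multi-index }\alpha .
\]
\end{thm}
\begin{rmk}
No stability is assumed, and the scheme need not be solvable for any particular $\theta_a$. The theorem selects one good solution for each $\eps$. Other solutions with very close Cauchy data may diverge.
\end{rmk}
The proof occupies the next three subsections.

\subsection{Consistency}
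Fix a bound on the degree of $\theta$. Then $F[\theta](y)$ is analytic in $\eps$, $y$ and the coefficients of $\theta$. By consistency, it is $\eps^s$ times an analytic function. In particular, the bound $\bo(\eps^s)$ persists when $y$ and the coefficients depend analytically on $\eps$.

Passing from $F[\theta](y)$ to $F[\theta](y+\eps c)$, with $c\in\Z^k$, translates the stencil and preserves consistency. After enlarging the stencil, we may thus assume that it is $\{0,\dots,M\}^k$. Instead of the values $\theta_a$, we use the differences $Y_\beta=\nabla^\beta\theta(y)$, $\beta\in\{0,\dots,M\}^k$, as variables. The two are related by Newton's formula $\theta_a=\sum_\beta\binom a\beta Y_\beta$. Expand $F$ into a power series in $\eps$, $y$ and the components of the $Y_\beta$. Assign the \emph{weights} $1$, $0$ and $|\beta|$ to these variables. Let $K_\beta$ be the matrix coefficient of the linear term in $Y_\beta$.

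\begin{lem}\label{lem:weight}
Let $F$ be consistent of degree $s$. Every monomial in its series has weight at least $s$, and $P(\zeta)=\sum_{|\beta|=s}K_\beta\zeta^\beta$. The symbol is not affected by translations of the stencil. For analytic $\theta$ with small values,
\[
\lim_{\eps\to0}\eps^{-s}F[\theta]=\sum_{|\beta|=s}K_\beta(y,\theta)\,\partial^\beta\theta+K'(y,\theta,\dots,D^{s-1}\theta),
\]
with analytic functions $K_\beta(\cdot,\cdot)$ and $K'$, and $K_\beta(0,0)=K_\beta$.
\end{lem}
\begin{proof}
Given vectors $c_\beta$ with $c_0$ small, the polynomial
\[
\theta(y')=\sum_\beta c_\beta\,\eps^{|\beta|}\binom{(y'-y)/\eps}{\beta}
\]
depends polynomially on $\eps$ and has $Y_\beta=\eps^{|\beta|}c_\beta$. So this substitution makes the series $\bo(\eps^s)$, for all $y$ and $c_\beta$ in an open set. This excludes monomials of weight less than $s$. The limit is the part of weight $s$, with $Y_\beta$ replaced by $\partial^\beta\theta$, and it has the stated form. Finally, Newton's formula gives
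\[
\sum_aF_a\,\mathrm e^{\tau\zeta\cdot a}=\sum_\beta K_\beta\prod_i(\mathrm e^{\tau\zeta_i}-1)^{\beta_i}=\tau^s\sum_{|\beta|=s}K_\beta\zeta^\beta+\bo(\tau^{s+1}).
\]
Comparing the coefficients of $\tau^s$ identifies $P$. A translation of the stencil multiplies the left-hand side by $\mathrm e^{\tau\zeta\cdot c}$, which does not change that coefficient.
\end{proof}

Since $\det P$ is a non-zero homogeneous polynomial, it is non-zero at some primitive integer covector. A change of lattice coordinates in $\mathrm{GL}_k(\Z)$, made before the stencil is translated, turns this covector into $\one_1$. The conclusion of Theorem~\ref{thm:ck} is unaffected by such changes and by translations, up to the value of $r$. Indeed, each new difference operator $\nabla_i$ is a finite sum of shifts of the old ones, with signs, and conversely. We therefore assume from now on that
\begin{equation}\label{eq:nonchar}
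K_{s\one_1}=P(\one_1)\quad\text{is invertible.}
\end{equation}

\subsection{Domains and Norms}
We use three parameters $\lambda\ge1$, $R\in(0,1]$ and $\kappa\in(0,\frac18]$. They will be fixed independently of $\eps$. Put
\[
\Lambda=R/\eps,\qquad n=\lfloor\kappa\Lambda\rfloor,\qquad S_n=\{m\in\N_0^k:\ |m|\le n\},
\]
where $|m|=m_1+\dots+m_k$. Let $\eps$ be so small that $s\le n$. Then $n+s\le2\kappa\Lambda\le\Lambda/4$. We label lattice points by $m\in\Z^k$ through
\[
y=\eps m-\eps\lfloor n/(2k)\rfloor\,(1,\dots,1).
\]
For small $\eps$, the set $S_n$ then contains $\Omega^\eps(r)$ with $r=\kappa R/(4k)$. For a function $\theta$ of $m$, define
\begin{gather*}
|\theta|_j=\max_{|\alpha|=j}\lambda^{j-\alpha_1}\big|\nabla^\alpha\theta|_{m=0}\big|,\\
\|\theta\|=\sum_{j=0}^n\binom\Lambda j|\theta|_j,\qquad
\|\theta\|_*=\sum_{j=0}^{n+s}(1+j)^s\binom\Lambda j|\theta|_j .
\end{gather*}
The first sum is a norm on the functions on $S_n$. The second is a norm on the space $\mathcal P$ of polynomials of degree at most $n+s$. The restriction on the degree suppresses the oscillating modes of the scheme, as~\eqref{eq:small} shows.

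\begin{lem}\label{lem:norm}
For scalar functions on $S_n$, we have $\max_{S_n}|\theta|\le\|\theta\|$ and $\|\theta\theta'\|\le\|\theta\|\,\|\theta'\|$. For $\theta\in\mathcal P$ and every multi-index $\beta$,
\begin{align}
\label{eq:small}
\|\Lambda^i\nabla^\beta\theta\|&\le4^{|\beta|}\kappa^{|\beta|-i}\|\theta\|_*\qquad\text{for }0\le i\le\min(|\beta|,s),\\
\label{eq:pointwise}
\max_{S_n}|\Lambda^{|\beta|}\nabla^\beta\theta|&\le C_\beta\|\theta\|_* ,
\end{align}
where $C_\beta$ depends only on $\beta$.
\end{lem}
\begin{proof}
Newton's formula and the identity $\sum_{|\alpha|=j}\binom m\alpha=\binom{|m|}j$ give
\begin{equation}\label{eq:newton}
|\theta(m)|\le\sum_j\binom{|m|}j|\theta|_j\le\sum_{j\le n}2^{-j}\binom\Lambda j|\theta|_j\qquad(m\in S_n),
\end{equation}
because $|m|\le\Lambda/2$. This implies the first claim.

For products, iterate the rule $\nabla_i(\theta\theta')=(\nabla_i\theta)\theta'+\theta\,\nabla_i\theta'+\nabla_i\theta\,\nabla_i\theta'$. For $|\alpha|=j$, it expresses $\nabla^\alpha(\theta\theta')$ as a sum of $3^j$ terms $\nabla^\beta\theta\,\nabla^\gamma\theta'$ with $\beta,\gamma\le\alpha\le\beta+\gamma$. The number $c^j_{ab}$ of terms with $|\beta|=a$ and $|\gamma|=b$ depends only on $j$, $a$ and $b$. Since $\lambda\ge1$, it follows that
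\[
|\theta\theta'|_j\le\sum_{a,b\le j}c^j_{ab}|\theta|_a|\theta'|_b .
\]
The same rule in one variable, applied to the polynomial $\binom ta\binom tb$, yields
\[
\binom\Lambda a\binom\Lambda b=\sum_{j\le a+b}c^j_{ab}\binom\Lambda j .
\]
For $a,b\le n$, all terms in this sum are non-negative. Hence $\|\theta\theta'\|\le\|\theta\|\|\theta'\|$.

Now let $\theta\in\mathcal P$ and $b=|\beta|$. Then $|\nabla^\beta\theta|_j\le|\theta|_{j+b}$, and this vanishes unless $j+b\le n+s$. In that range,
\begin{equation}\label{eq:binom}
\binom\Lambda j\le\Big(\frac{2(j+b)}\Lambda\Big)^b\binom\Lambda{j+b},\qquad\frac{j+b}\Lambda\le2\kappa .
\end{equation}
Thus $\Lambda^i\binom\Lambda j\le2^b(2\kappa)^{b-i}(1+j+b)^s\binom\Lambda{j+b}$, which proves~\eqref{eq:small}. To obtain~\eqref{eq:pointwise}, apply~\eqref{eq:newton} to $\nabla^\beta\theta$, use~\eqref{eq:binom}, and note that $2^{-j}(j+b)^b$ is bounded in $j$.
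\end{proof}

\subsection{Solvability}
We first solve the Cauchy problem for the principal part
\[
\mathcal A\theta=\Lambda^s\sum_{|\beta|=s}K_\beta\nabla^\beta\theta .
\]
\begin{lem}\label{lem:inverse}
There are $\lambda$ and $C_0$, depending only on $F$, with the following property. There is a linear map $J$ from the functions on $S_n$ to $\mathcal P$ such that $\mathcal AJh=h$ on $S_n$ and $\|Jh\|_*\le C_0\|h\|$.
\end{lem}
\begin{proof}
Define $Ih\in\mathcal P$ by its differences at $m=0$:
\[
\nabla^\alpha Ih=\Lambda^{-s}\nabla^{\alpha-s\one_1}h\quad\text{if }\alpha_1\ge s,\qquad\nabla^\alpha Ih=0\quad\text{otherwise}.
\]
This is $s$-fold summation in the first direction, with zero data on the layers $m_1=0,\dots,s-1$. We have $|Ih|_{j+s}=\Lambda^{-s}|h|_j$ and
\[
\Lambda^{-s}\binom\Lambda{j+s}\le\frac1{(j+1)\cdots(j+s)}\binom\Lambda j .
\]
Therefore $\|Ih\|_*\le(1+s)^s\|h\|$.

Let $|\beta|=s$ and $|\alpha|\le n$. At $m=0$, the difference $\nabla^\alpha(\Lambda^s\nabla^\beta Ih)$ is either zero or equal to $\nabla^{\alpha+\beta-s\one_1}h$, which is a difference of the same order $|\alpha|$. For $\beta=s\one_1$ this gives $\Lambda^s\nabla^\beta Ih=h$. For all other $\beta$, at least one power of $\lambda$ is gained, so that $\|\Lambda^s\nabla^\beta Ih\|\le\lambda^{-1}\|h\|$. Hence $\mathcal AI$ differs from the matrix $K_{s\one_1}$ by an operator of norm at most $C/\lambda$. By~\eqref{eq:nonchar} and the Neumann series, $\mathcal AI$ has a uniformly bounded inverse once $\lambda$ is large. Put $J=I(\mathcal AI)^{-1}$.
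\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ck}]
Fix $\lambda$ as in Lemma~\ref{lem:inverse}. All constants $C$, $C_1$ below are independent of $R$, $\kappa$ and $\eps$. On the ball $\|\theta\|_*\le R$ in $\mathcal P$, consider
\[
\mathcal G(\theta)=\Lambda^s\big(F[\theta]-F[0]\big)-\mathcal A\theta .
\]
By Lemma~\ref{lem:weight}, the series of $\mathcal G$ consists of $\Lambda^s$ times monomials of two kinds.

A monomial of the first kind is a single component of $Y_\beta$ with $|\beta|>s$. There are finitely many of these. By~\eqref{eq:small}, each contributes a linear map of norm at most $C\kappa$.

A monomial of the second kind has $N\ge2$ factors, at least one of them a component of some $Y_\beta$, and total weight at least $s$. We can therefore distribute $\Lambda^s$ over the factors so that each receives a power $\Lambda^i$ with $i$ at most its weight. We have
\[
\eps\le\Lambda\eps=R,\qquad\|y_i\|\le(1+\lambda)R,\qquad\|\Lambda^iY_\beta\|\le4^{kM}\|\theta\|_* .
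\]
So every factor has norm at most $C_1R$, and those that depend on $\theta$ are linear maps of norm at most $C_1$. Since $\|\cdot\|$ is submultiplicative, the monomial has Lipschitz constant at most $NC_1(C_1R)^{N-1}$. For small $R$, the power series of $F$ converges absolutely when all variables have modulus at most $2C_1R$, and the sum over all these monomials has Lipschitz constant at most $CR$. Since $\|\cdot\|$ dominates the maximum on $S_n$, the sum of the series agrees pointwise with $\mathcal G(\theta)$. Altogether, $\mathcal G(0)=0$ and
\[
\|\mathcal G(\theta)-\mathcal G(\theta')\|\le C(R+\kappa)\|\theta-\theta'\|_* .
\]
Every monomial of $F[0]$ contains the factor $\eps^{s+\mu}$. Hence $\|\Lambda^sF[0]\|\le C\eps^\mu$.

Now fix $R$ and $\kappa$ so small that $C_0C(R+\kappa)\le\frac12$. For small $\eps$, the map
\[
\theta\mapsto-J\big(\Lambda^sF[0]+\mathcal G(\theta)\big)
\]
is a contraction of the ball into itself. Its fixed point $\theta^\eps$ satisfies $\|\theta^\eps\|_*\le2C_0C\eps^\mu$. Applying $\mathcal A$ to the fixed point equation gives $F[\theta^\eps]=0$ on $S_n$. As $\delta^\alpha=R^{-|\alpha|}\Lambda^{|\alpha|}\nabla^\alpha$, the bounds on the difference quotients follow from~\eqref{eq:pointwise}.
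\end{proof}

\section{The Continuous Limit of Discrete Extremals}\label{sec:limit}
We can now combine the three preceding sections.

\subsection{Main result}
For a regular frame, the mesh equation is necessary and sufficient for a parametrization to be a limit of discrete extremals.
\begin{thm}\label{thm:main}
Let $f$ be an elliptic extremal, let $\varphi$ be a parametrization, and put $X=(\varphi,f\circ\varphi)$.
\begin{enumerate}
\item[(a)] Assume that $\varphi$ solves the mesh equation and that $D\varphi(0)$ is regular. Then there are $r>0$ and, for all small $\eps>0$, $\eps$-discrete extremals $X^\eps$ on $\Omega^\eps(r)$ such that, for every multi-index $\alpha$,
\begin{equation}\label{eq:conv}
\delta^\alpha(X^\eps-X)=\bo(\eps^2)
\end{equation}
uniformly where the left-hand side is defined.
\item[(b)] Conversely, if there are $r>0$ and $\eps$-discrete extremals on $\Omega^\eps(r)$ that satisfy~\eqref{eq:conv} for $|\alpha|\le1$, then $\varphi$ solves the mesh equation near $0$.
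\end{enumerate}
\end{thm}
\begin{proof}
(a) Put $e=D\varphi(0)$. We first determine the leading term of the normal displacement. For fixed $\varphi$, the force $\nf$ is a scheme for $u$. It is consistent of degree two by Proposition~\ref{prp:expand}, and its symbol is $-C_e(\zeta)$ by Lemma~\ref{lem:symbol}. By Lemma~\ref{lem:weight}, the equation $\mathsf N[\varphi,u]=0$ is therefore an analytic system of second order that can be solved for $\partial_1^2u$. The Cauchy--Kovalevskaya theorem provides an analytic solution $u^0$ with $u^0=\partial_1u^0=0$ on $\{y_1=0\}$.

For $\theta=(\psi,\chi)$ with values in $\R^k\times\R^l$, let $F[\theta]$ be the pair $(\tf,\nf)$ computed from the functions
\[
\varphi+\eps\psi\qquad\text{and}\qquad u^0+\chi .
\]
In terms of~\eqref{eq:stencil}, this means
\[
x=\varphi(y)+\eps\psi_0,\qquad z_a=\frac{\varphi(y+\eps a)-\varphi(y)}\eps+\psi_a-\psi_0,\qquad u_a=u^0(y+\eps a)+\chi_a .
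\]
These expressions are analytic at $\eps=0$, so $F$ is a scheme. We check the hypotheses of Theorem~\ref{thm:ck}.

Let $\theta$ be a polynomial. Apply Proposition~\ref{prp:expand} to $(\varphi+t\psi,u^0+\chi)$. The forces are jointly analytic in $(\eps,t)$, so we may put $t=\eps$. Since $\mesh[\varphi]=0$, we obtain
\[
\tf=\eps\,\mesh[\varphi+\eps\psi]+\bo(\eps^3)=\bo(\eps^2),\qquad\nf=\bo(\eps^2).
\]
Thus $F$ is consistent of degree two. By Lemma~\ref{lem:symbol}, its symbol has the determinant $\pm\det A_e(\zeta)\det C_e(\zeta)$. This does not vanish identically, because $e$ is regular. Finally, $\mesh[\varphi]=0$ and $\mathsf N[\varphi,u^0]=0$ give $F[0]=\bo(\eps^3)$.

Theorem~\ref{thm:ck}, with $s=2$ and $\mu=1$, yields solutions $(\psi^\eps,\chi^\eps)$ that are $\bo(\eps)$ together with all their difference quotients. Put
\[
\varphi^\eps=\varphi+\eps\psi^\eps,\qquad X^\eps=\big(\varphi^\eps,\ f\circ\varphi^\eps+\eps^2(u^0+\chi^\eps)\big).
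\]
Then $\eps^{-2}(X^\eps-X)$ is a smooth function of $\eps$, $y$, $\psi^\eps/\eps$ and $\chi^\eps$. The last two have bounded difference quotients of every order, and~\eqref{eq:conv} follows.

The derivative of the piecewise affine extension of $\varphi^\eps$ is $D\varphi+\bo(\eps)$. After decreasing $r$, it differs from $e$ by at most $\frac12|e^{-1}|^{-1}$ in operator norm. As its domain is convex, $\varphi^\eps$ is then uniformly bi-Lipschitz, and it preserves orientation. By~\eqref{eq:dEL}, $X^\eps$ is a discrete extremal.

(b) Write $X^\eps=(\varphi^\eps,f\circ\varphi^\eps+\eps^2u^\eps)$, and let $\Gamma(x,\eta)=\eta-f(x)$. Since $\Gamma(X)=0$,
\[
u^\eps=\Big(\int_0^1D\Gamma\big(X+t(X^\eps-X)\big)\dd t\Big)\,\eps^{-2}(X^\eps-X).
\]
So $u^\eps$ and its first difference quotients are bounded. Consider the quantities~\eqref{eq:stencil} for $(\varphi^\eps,u^\eps)$. Uniformly in $y$, we have $x\to\varphi(y)$, $z_a\to D\varphi(y)a$ and $u_a-u_0\to0$, while $u_0$ stays bounded. Use~\eqref{eq:weak} with a smooth $v$ supported near $0$, and with $v'=0$. The left-hand side vanishes. The first derivatives of $w$ are uniformly continuous on compact sets. By Lemma~\ref{lem:cell}, the right-hand side therefore tends to $\int\mesh[\varphi]\cdot v\dd y$. Hence $\mesh[\varphi]=0$.
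\end{proof}

\subsection{Approximation of the graph}
If we disregard the parametrization, only one hypothesis remains.
\begin{cor}\label{cor:graph}
Let $f$ be an elliptic extremal, and assume that $0$ is not flat. Then there are a neighborhood of $0$ and, for all small $\eps>0$, $\eps$-discrete extremals that are graphs of maps $f^\eps$ over domains containing this neighborhood, with
\[
|f^\eps-f|\le C\eps^2,\qquad|Df^\eps-Df|\le C\eps .
\]
Their simplices are uniformly bi-Lipschitz equivalent to those of $\eps\kuhn$.
\end{cor}
\begin{proof}
Take $\varphi$ from Theorem~\ref{thm:smooth} and apply Theorem~\ref{thm:main}(a). The maps $\varphi^\eps$ are uniformly bi-Lipschitz and $\varphi^\eps(0)\to0$, so their images contain a fixed neighborhood of $0$. At the vertices, $f^\eps-f=\bo(\eps^2)$. The simplices have size $\eps$ and do not degenerate. The estimates thus follow from the standard bounds for linear interpolation.
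\end{proof}

\section{Mean Curvature}\label{sec:cmc}
It remains to specialize to the area functional, and to examine the role of flat points.

\subsection{Constant mean curvature hypersurfaces and minimal submanifolds}
In a space of constant curvature, a \emph{polyhedron} is understood to have totally geodesic simplices. We normalize the mean curvature $H$ of a hypersurface as the sum of its principal curvatures. A polyhedral hypersurface has constant mean curvature $H$ if area plus $H$ times the volume on the appropriate side is stationary at each interior vertex. A polyhedron is minimal if its $k$-dimensional area is stationary at each interior vertex.
\begin{cor}\label{cor:cmc}
Let $\Sigma$ be a smooth submanifold of dimension $k\ge2$ in a Euclidean, spherical or hyperbolic space, and let $o\in\Sigma$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\Sigma$ is a hypersurface of constant mean curvature $H\neq0$;
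\item[(ii)] $\Sigma$ is minimal, and its second fundamental form $\II$ does not vanish at $o$.
\end{enumerate}
Then a neighborhood of $o$ in $\Sigma$ is the limit of polyhedra of mesh size $\bo(\eps)$ that have constant mean curvature $H$, or are minimal, respectively. Their simplices do not degenerate. Positions converge with error $\bo(\eps^2)$, and tangent planes with error $\bo(\eps)$.
\end{cor}
\begin{proof}
Work in a projective model, where geodesic simplices are affine simplices and the metric is analytic. Write $\Sigma$ as the graph of $f$ near $o$, with $o$ at $x=0$. Let $\Lag$ be the area element of a graph. In case (i), add $H\int_0^\eta\rho(x,t)\dd t$, where $\rho$ is the density of the ambient volume. Let $g$ be the induced metric, and let $\perp$ denote the normal component. Then
\begin{equation}\label{eq:Barea}
B_x(a\otimes\nu)=\sqrt{\det g}\;|(0,a)^\perp|^2\,|\nu|_g^2 .
\end{equation}
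To see this, choose linear coordinates with $\nu=\mathrm dx_1$. Only the first tangent vector is varied, and the area element is a constant times the length of its component orthogonal to the other tangent vectors. Differentiating this length twice gives~\eqref{eq:Barea}.

So~\eqref{eq:LH} holds. Smooth solutions of analytic elliptic systems are analytic~\cite{Mo}, hence $f$ is an elliptic extremal. The Levi-Civita connection is projectively equivalent to the flat connection of the model, and therefore $\II=(0,D^2f)^\perp$. In both cases, $0$ is not flat. Now apply Corollary~\ref{cor:graph}.
\end{proof}
\begin{rmk}
By Theorem~\ref{thm:smooth}, the frame $D\varphi(0)$ can be chosen from a dense set. For $k=2$, one can thus make all angles of all triangles as close to $\pi/3$ as desired, at the price of a smaller neighborhood. If a connected minimal submanifold is not totally geodesic, then the points excluded in (ii) form a nowhere dense analytic subset.
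\end{rmk}

\subsection{Flat points and the type of the mesh equation}
For the area in Euclidean space, \eqref{eq:W} and~\eqref{eq:Barea} give the intrinsic expression
\[
W(\varphi,D\varphi)=\frac{\sqrt{\det g}}{24}\sum_{0\le i<j\le k}|\II(X_i,X_j)|^2\,|\mathrm dy_i-\mathrm dy_j|_g^2 ,
\]
where $g$ is now the metric in the coordinates $y$, $X_i=\partial_iX$ and $X_0=-\sum_{i\ge1}X_i$. So we may write the mesh equation in any coordinates on $\Sigma$. On a minimal surface in $\R^3$, take a conformal coordinate $z$. Then $\II=\Re(Q\,\mathrm dz^2)$ with a holomorphic function $Q$, and the $e_i$ are complex numbers. For $\{i,j,n\}=\{0,1,2\}$, we have $|\mathrm dy_i-\mathrm dy_j|_g=|X_n|/\sqrt{\det g}$. This gives
\begin{equation}\label{eq:Wcomplex}
W=\frac{3|Q|^2|e_0e_1e_2|^2+\Re\big(Q^2e_0e_1e_2\,(\bar e_0e_1e_2+e_0\bar e_1e_2+e_0e_1\bar e_2)\big)}{48\det e}.
\end{equation}

\begin{prp}\label{prp:flat}
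Suppose that $Q$ has a zero of finite order $j\ge2$ at $z=0$. Then no parametrization solves the mesh equation near $0$. Consequently, there are no discrete minimal surfaces that converge to a parametrization in the sense of~\eqref{eq:conv}.
\end{prp}
\begin{proof}
By~\eqref{eq:Wcomplex}, the function $\omega=W/\det e$ has the form $\Phi(e)|Q|^2+\Re(\Psi(e)Q^2)$. Here $\Phi>0$, and $\Phi(ce)=|c|^2\Phi(e)$ for complex $c\neq0$. Let $\varphi$ be a solution, and regard $e=D\varphi$ as a function of $z=\varphi(y)$. Consider the variation $\varphi+t\,v\circ\varphi$, with a compactly supported vector field $v$. It changes $e_i$ at the rate $(Dv)e_i=v_ze_i+v_{\bar z}\bar e_i$. With $\nabla\omega$ taken at fixed $e$, we obtain
\[
0=\int\big(\nabla\omega\cdot v+\omega\operatorname{div}v+\omega_e\cdot(Dv)e\big)\dd A=\int\big(\omega_e\cdot(Dv)e-\omega_e\cdot\partial_ve\big)\dd A .
\]
Write $\omega_e\cdot(Dv)e=\Re(\alpha v_z+\beta v_{\bar z})$. Both $\alpha$ and $\beta$ are linear combinations of $Q^2$, $|Q|^2$ and $\bar Q^2$, with coefficients that are analytic in $e$. The coefficient of $|Q|^2$ in $\alpha$ is $2\Phi$. Since $\omega_e=\bo(|z|^{2j})$, an integration by parts gives
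\[
\alpha_z+\beta_{\bar z}=\bo(|z|^{2j}).
\]
Let $Q=cz^j+\dots$ with $c\neq0$, and compare the terms of degree $2j-1$. Those of $\beta_{\bar z}$ are multiples of $z^j\bar z^{j-1}$ and $\bar z^{2j-1}$. Those of $\alpha_z$ are a multiple of $z^{2j-1}$ and the term $2j|c|^2\Phi\,z^{j-1}\bar z^j$, with $\Phi$ taken at $e(0)$. For $j\ge2$, nothing can cancel this last term, which is a contradiction. The second claim follows from Theorem~\ref{thm:main}(b).
\end{proof}
The proposition concerns lattices that converge in the sense of~\eqref{eq:conv}. It does not exclude approximation by meshes of another kind.

\begin{rmk}
The mesh equation need not be elliptic, even for equilateral triangles. Let $|Q|=1$ at the base point, and let $e_n=\mathrm e^{2\pi\mathrm in/3}$. Replace $e_n$ by $(1+a)e_n+b\bar e_n$ in~\eqref{eq:Wcomplex}. Up to a positive factor, the terms of second order in $(a,b)$ are
\[
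4|a|^2+2\Re a^2+|b|^2+\Re\big(Q^2(b^2+4a\bar b-\bar a\bar b)\big).
\]
Variations of rank one have the form $a=v\bar\xi$, $b=v\xi$ with $|\xi|=1$. For these, the expression becomes
\[
|v|^2\big(5+4\Re(Q^2\bar\xi^2)\big)+\Re\big(v^2(2\bar\xi^2+Q^2\xi^2-\bar Q^2)\big).
\]
This form in $v$ is positive definite for $\xi=Q$ and indefinite for $\xi=\mathrm iQ$. So the equilateral frame is regular, but the mesh equation has real characteristics there. Theorem~\ref{thm:ck} applies regardless of the type.
\end{rmk}

\end{document}
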